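\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\PP{\mathsf{P}}
\def\AA{\mathcal{A}}
\def\dd{\mathrm{d}}
\def\pp{\tilde{p}}
\def\rr{\tilde{r}}
\def\qbar{{\bar{q}}}
\def\one{\mathbbm{1}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[The two-sided exit problem for branching processes with migration]{Scale functions and the two-sided exit problem for branching processes with migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-sided exit problem for continuous-state branching processes with immigration, or more generally with spectrally positive migration, and for Markov branching processes with immigration and culling. The joint law of the exit time, the total progeny and the exit position is expressed through a scale function $W(x,y)$, whose Laplace transform in $y$ is found in closed form. Nothing is assumed about criticality, moments or the size of the killing rate. The formula comes from a general theorem. For a Markov process without negative jumps, whose generator is a state-dependent mixture of L\'evy generators, the scale function is the unique solution of a Volterra equation; in terms of the symbol $\psi$ of the process, $\int W(x,\dd y)\psi(y,z)e^{-zy}=e^{-zx}$. This also yields the scale functions of branching processes with competition or collisions, and it shows that Laplace duality passes from generators to scale functions.
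\end{abstract}
\maketitle

\section{Introduction}
Will a population fall to a given level before it rises above another? How long will this take, and by how much will the upper level be overshot? For L\'evy processes with jumps of one sign such questions are all answered by the scale functions, which are identified by their Laplace transforms \cite{kkr}. For continuous-state branching processes that exchange individuals with the outside world, only the passage in the direction without jumps has been understood. The purpose of this paper is to supply the missing scale functions.

\subsection{The class of processes under consideration}
Our processes can jump upwards, but they move down continuously, or by unit steps. If $\AA$ is the generator of such a process $X$, and $e_z(y):=e^{-zy}$, then the \emph{symbol} $\psi$ of $X$ is defined by $\AA e_z(y)=\psi(y,z)e_z(y)$. In the models of principal interest
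\begin{equation}\label{eq:quadratic}
\psi(y,z)=\Psi_0(z)+y\Psi_1(z)+y^2\Psi_2(z),
\end{equation}
with $\Psi_0$, $\Psi_1$, $\Psi_2$ the mechanisms of migration, branching and collision, respectively.

\begin{enumerate}[(a)]
\item\label{a} \emph{Markov branching processes with immigration and culling} \cite{vidmar-harmonic}. Each individual dies at rate $\lambda$ and leaves $k\geq 0$ children with probability $p_k$. At rate $\mu$ the population also changes by $k\geq -1$ with probability $r_k$. Writing $\pp$, $\rr$ for the two generating functions, we have $\Psi_1(z)=\lambda(e^z\pp(e^{-z})-1)$, $\Psi_0(z)=\mu(\rr(e^{-z})-1)$ and $\Psi_2=0$.
\item\label{b} \emph{Continuous-state branching processes with migration} (cbm) \cite{vidmar-cbm}. Here $\Psi_0$ and $\Psi_1$ are Laplace exponents of L\'evy processes without negative jumps, and $\Psi_2=0$. When $\Psi_0$ comes from a subordinator one has a continuous-state branching process with immigration (cbi) \cite{kw}.
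\item\label{c} \emph{Processes with collisions} \cite{fv-collisions}, to which we add migration. Now $\Psi_2$ is a third such exponent. A linear $\Psi_2$ gives logistic competition \cite{lambert}, and a quadratic term in $\Psi_2$ gives a Brownian environment.
\end{enumerate}
The general part of the theory allows arbitrary positive locally Lipschitz rates in place of $1,y,y^2$, as in the nonlinear branching processes of \cite{lyz}.

\subsection{Overview of results}
Write $T_a^-$ and $T_b^+$ for the first times at which $X\leq a$ and $X\geq b$. Consider a cbm whose branching mechanism is not that of a subordinator, and let $q,\qbar\geq 0$. We prove that there is a continuous positive function $W_{q,\qbar}(x,\cdot)$ on $(x,\infty)$ with
\begin{equation}\label{eq:intro-W}
\int_x^\infty e^{-zy}W_{q,\qbar}(x,y)\dd y=\int_z^\infty\frac{e^{-xu}}{\Psi_1(u)-\qbar}\exp\left\{\int_z^u\frac{q-\Psi_0(w)}{\Psi_1(w)-\qbar}\dd w\right\}\dd u
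\end{equation}
for all $z$ beyond the largest zero of $\Psi_1-\qbar$, and that\footnote{As in \cite{vidmar-harmonic}, $\PP_x[F;A]$ is the expectation of $F\one_A$ for the process issued from $x$.}
\begin{equation*}
\PP_x\left[e^{-qT_a^--\qbar\int_0^{T_a^-}X_s\dd s};T_a^-<T_b^+\right]=\frac{W_{q,\qbar}(x,b)}{W_{q,\qbar}(a,b)},\quad 0<a\leq x<b.
\end{equation*}
The only proviso is that $X$ be able to move downwards at the level $a$. The same function gives the Green function of $(a,b)$ and the joint law of time, progeny and position on exit upwards. All of this holds for the processes \ref{a} too, with a sum on the left of \eqref{eq:intro-W}. See Theorem~\ref{thm:affine} and Corollary~\ref{cor:exit}.

Behind \eqref{eq:intro-W} is Theorem~\ref{thm:general}, which characterizes the scale function, for general rates, directly in terms of the generator. For the symbols \eqref{eq:quadratic} the characterization becomes a linear o.d.e.\ on the Laplace side. It is of first order in cases \ref{a} and \ref{b}, and of second order in case \ref{c}, which is solved in Theorem~\ref{thm:collisions}.

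We draw three further consequences: the Laplace transform of the first passage time upwards of a cbi that is not stopped at zero (Corollary~\ref{cor:cbi}); the tail of the maximum of a critical process (Corollary~\ref{cor:max}); and an identity between the scale functions of two processes in Laplace duality (Corollary~\ref{cor:duality}).

\subsection{Relation to earlier work; problems that remain open}
The first passage time \emph{downwards} was treated for cbi by Duhalde, Foucart and Ma \cite{dfm}. Vidmar did so for \ref{a} in \cite{vidmar-harmonic} and for \ref{b} in \cite{vidmar-cbm}, in general only for large enough $q$. For \ref{c} without migration see \cite{lambert,fv-collisions}. These papers reduce the search for a harmonic function to an o.d.e.\ by means of a Laplace integral, and our o.d.e.s are the adjoints of theirs.

The two-sided problem for \ref{a} and \ref{b} is posed as open in \cite[Subsection~1.3]{vidmar-harmonic}. Related questions are asked in \cite[Question~1.2]{vidmar-pssmp} and, for cbi, in \cite{kit}. The closest result that we know of is by Loeffen, Patie and Wang \cite{lpw}. Building on the theory of skip-free chains of \cite{choi}, they solved the exit problems for the chains \ref{a} without culling, so that this case of Corollary~\ref{cor:exit} is not new. In continuous space, processes without migration are time-changed L\'evy processes, and can be handled as such \cite{bingham,omega}. Other special cases are self-similar processes \cite{vidmar-pssmp}, stable Ornstein--Uhlenbeck processes \cite{patie}, and L\'evy processes with a level-dependent drift \cite{cpry}. A general cbi is none of these.

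Noba \cite{noba} defined scale functions for standard processes with one-sided jumps in terms of excursion measures, and proved exit identities of the same shape as those of Theorem~\ref{thm:general}\ref{g:exit}--\ref{g:green}; see also \cite{noba-yamato}. We rederive these identities in a few lines, without local times. What we add is a way to determine the scale function from the generator.

Three things are not achieved here. The continuity of the scale function is established only for cbm; in general we work with a scale \emph{measure}, which suffices for all the identities. For symbols of degree three or more in $y$, or when the leading mechanism is that of a subordinator, we have the Volterra equation but no closed form. Finally, emigration by negative jumps (other than unit steps in case \ref{a}) is beyond the method.

\subsection{Article structure}
Section~\ref{sec:prelim} fixes the setting. The general theorem is proved in Section~\ref{sec:general}, and the Laplace transforms are computed in Section~\ref{sec:laplace}. Section~\ref{sec:further} contains the applications.

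\section{Preliminaries}\label{sec:prelim}
A \emph{Laplace exponent} will be a function
$$\Psi(z)=\frac{\sigma^2}{2}z^2-\gamma z-c+\int_{(0,\infty)}\left(e^{-z\xi}-1+z\xi\one_{\{\xi\leq 1\}}\right)\pi(\dd \xi),\quad z\geq 0,$$
where $\sigma,c\geq 0$, $\gamma\in\mathbb{R}$ and $\int (1\land \xi^2)\pi(\dd\xi)<\infty$. Let $L$ be the generator of the associated L\'evy process, killed at rate $c$, so that $Le_z=\Psi(z)e_z$. For $h>0$ put
$$j(h):=c+\pi((h,\infty)),\qquad g(h):=-\gamma-ch+\int_{(0,1]}(\xi-h)^+\pi(\dd\xi)-\int_{(1,\infty)}(\xi\land h)\pi(\dd \xi).$$
The function $g$ is integrable near $0$, and $g'=-j$ a.e. Let $\kappa(\dd h):=\frac{\sigma^2}{2}\delta_0(\dd h)+g(h)\dd h$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
Lf(y)=\int_{[0,\infty)}f''(y+h)\kappa(\dd h)
\end{equation}
if $f\in C^2$ vanishes near $\infty$, or if $f=e_z$, $z>0$. It follows that $\chi(z):=\Psi(z)/z$ satisfies
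\begin{equation}\label{eq:chi}
\chi'(z)=\frac{\sigma^2}{2}+\int_0^\infty e^{-zh}hj(h)\dd h,\quad z>0.
\end{equation}
Thus $\chi$ is concave and nondecreasing. Its limit $d:=\chi(\infty)\in(-\infty,\infty]$ is $\infty$ if $\sigma>0$, and is $g(0+)$ otherwise. We have $d>0$ iff the L\'evy process is not a (killed) subordinator. All these objects inherit the index of the exponent to which they belong.

We treat two cases in parallel.

\emph{Continuous case.} The state space is $E=[l,\infty)$, $l>0$. Given Laplace exponents $\Psi_0,\ldots,\Psi_n$ and locally Lipschitz functions $\beta_0,\ldots,\beta_n:E\to(0,\infty)$, we set
$$\AA:=\sum_{k=0}^n\beta_kL_k,\qquad \psi(y,z):=\sum_{k=0}^n\beta_k(y)\Psi_k(z).$$
We assume that downward motion is possible at every level:
\begin{equation}\label{eq:down}
\sum_{k=0}^n\beta_k(y)d_k>0,\quad y\in E.
\end{equation}
A \emph{test function} is an $f\in C^2(E)$ with $f,f',f''$ bounded.

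\emph{Lattice case.} Here $E=\mathbb{N}_0$, $l=0$, and for $y\geq 1$,
$$\AA f(y):=\lambda y\sum_{k\geq 0}p_k(f(y+k-1)-f(y))+\mu\sum_{k\geq -1}r_k(f(y+k)-f(y))-(c_0+c_1y)f(y),$$
with killing rates $c_0,c_1\geq 0$. We assume $\lambda p_0+\mu r_{-1}>0$. The symbol is $\psi(y,z)=\Psi_0(z)+y\Psi_1(z)$, where $\Psi_i$ is as in \ref{a}, less $c_i$. Every bounded function is a test function.

In both cases (in the first, by compactness and the monotonicity of the $\chi_k$),
\begin{equation}\label{eq:local}
\text{for each $b$ there is $z>0$ such that }\inf\{\psi(y,z):y\in E\cap(l,b)\}>0.
\end{equation}

Throughout, $X$ is a right-continuous strong Markov process in $E\cup\{\infty\}$ under the probabilities $(\PP_x)$. The states $l$ and $\infty$ are absorbing; the latter is the cemetery, and all functions and kernels vanish there. Before it reaches $\infty$ the path is c\`adl\`ag in $E$. It has no negative jumps, except for unit ones in the lattice case. We require that for all test functions $f$, all $a\leq x$ in $E$, $b>x$ and $t\geq 0$,
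\begin{equation}\label{eq:mtg}
\PP_x[f(X_{t\land T})]=f(x)+\PP_x\left[\int_0^{t\land T}\AA f(X_s)\dd s\right],\qquad T:=T_a^-\land T_b^+.
\end{equation}
Note that $T_b^+$ is at most the lifetime, and increases to it as $b\to\infty$.

The chains \ref{a} satisfy these requirements. So does a cbm stopped at a level $l>0$ with $d_0+ld_1>0$ \cite[Section~2]{vidmar-cbm}. For processes constructed from stochastic equations, as in \cite{fv-collisions,lyz}, \eqref{eq:mtg} is It\^o's formula. Killing a process with symbol \eqref{eq:quadratic} at rate $q+\qbar X$ replaces $\Psi_0$ by $\Psi_0-q$ and $\Psi_1$ by $\Psi_1-\qbar$. Discounting therefore needs no separate notation for the time being.

For $a\leq x$ in $E$, real $b>x$ and Borel $B\subset E$, set
\begin{align*}
H_b(x,a)&:=\PP_x(T_a^-<T_b^+),& G^{a,b}(x,B)&:=\PP_x\left[\int_0^{T}\one_B(X_t)\dd t\right],\\
H(x,a)&:=\PP_x(T_a^-<\infty),& G^{a}(x,B)&:=\PP_x\left[\int_0^{T_a^-}\one_B(X_t)\dd t\right].
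\end{align*}
As $b\to\infty$, $H_b\uparrow H$ and $G^{a,b}\uparrow G^a$. Owing to the absence of negative jumps, a path attains its supremum over a compact time interval. Hence $b\mapsto H_b(x,a)$ is left-continuous.

\begin{lemma}\label{lemma:basic}
We have $\PP_x[T]<\infty$, $H_b(x,a)>0$ and $G^a(x,(a,x])<\infty$. For every test function $f$,
\begin{equation}\label{eq:dynkin}
\PP_x[f(X_T)]=f(x)+\int \AA f(y)G^{a,b}(x,\dd y).
\end{equation}
\end{lemma}
\begin{proof}
Take $z$ as in \eqref{eq:local}, and call the infimum $\epsilon$. Then \eqref{eq:mtg} with $f=e_z$ gives $e^{-za}\geq \epsilon e^{-zb}\PP_x[t\land T]$. So $\PP_x[T]<\infty$, and \eqref{eq:dynkin} follows on letting $t\to\infty$. In particular $e^{-za}H_b(x,a)+e^{-zb}\geq e^{-zx}$, whence $H_b(x,a)>0$.

Next cut the path before $T_a^-$ into cycles, a new cycle starting whenever $X$ returns to $x$ after a visit to $[b,\infty)$. A cycle spends on average at most $\PP_x[T]$ in $(a,x]$, and is followed by another with probability at most $1-H_b(x,a)$. Therefore $G^a(x,(a,x])\leq \PP_x[T]/H_b(x,a)$.
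\end{proof}

\section{The scale measure}\label{sec:general}
The scale function $W$ of a L\'evy process is defined by $\int_0^\infty e^{-zy}W(y)\dd y=1/\Psi(z)$. This may be rewritten as
$$\int_x^\infty W(y-x)\Psi(z)e^{-zy}\dd y=e^{-zx}.$$
In this form the relation says that the kernel $W(y-x)\dd y$ inverts the generator, and it makes sense with $\psi(y,z)$ in place of $\Psi(z)$. Observe that it is the \emph{upper} level $y$ that is integrated out, and not the starting point. The following theorem shows that this is the right generalization.

\begin{theorem}\label{thm:general}
For each $x\in E$ there is exactly one signed measure $W(x,\cdot)$ on $E\cap(x,\infty)$, of finite variation on bounded sets, such that
\begin{equation}\label{eq:adjoint}
\int \AA f(y)W(x,\dd y)=f(x)\quad\text{for all test functions $f$ of bounded support.}
\end{equation}
This measure is nonnegative and has the following properties, in which $a\leq x<b$ belong to $E$.
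\begin{enumerate}[(i)]
\item\label{g:symbol} If $z_0>0$, and $\psi(y,z)\geq 0$ for all $y\in E\cap(x,\infty)$ and $z\geq z_0$, then
\begin{equation}\label{eq:symbol}
\int W(x,\dd y)\psi(y,z)e^{-zy}=e^{-zx},\quad z>z_0.
\end{equation}
\item\label{g:exit} $W(a,(b',b])>0$ for all $b'\in[a,b)$, and
$$H_b(x,a)=\lim_{b'\uparrow b}\frac{W(x,(b',b])}{W(a,(b',b])}.$$
\item\label{g:green} $G^{a,b}(x,\cdot)=H_b(x,a)W(a,\cdot)-W(x,\cdot)$ on $(a,b)$, and $G^a(x,\cdot)=H(x,a)W(a,\cdot)-W(x,\cdot)$.
\item\label{g:overshoot} For a test function $f$ put $Z_f(x,b):=f(x)-\int_{(x,b)}\AA f(y)W(x,\dd y)$. Then
$$\PP_x[f(X_{T_b^+});T_b^+<T_a^-]=Z_f(x,b)-H_b(x,a)Z_f(a,b).$$
\end{enumerate}
\end{theorem}

\begin{remark}
In the continuous case $f''$ can be any continuous function of bounded support, and $f(x)=\int(y-x)^+f''(y)\dd y$. By \eqref{eq:taylor}, condition \eqref{eq:adjoint} is thus the Volterra equation
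\begin{equation}\label{eq:volterra}
\sum_{k=0}^n\kappa_k*\big(\beta_kW(x,\cdot)\big)(\dd y)=(y-x)^+\dd y.
\end{equation}
It is of the first kind unless there is a Gaussian component, so uniqueness is not automatic. We obtain it from a nonlocal form of Kato's inequality \cite{kato}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: construction.} Let $a\leq x\leq v$ be in $E$. On its way from $v$ to $a$ the process must hit $x$. Hence $H(v,a)=H(v,x)H(x,a)$ and $G^a(v,\cdot)=G^x(v,\cdot)+H(v,x)G^a(x,\cdot)$, that is,
\begin{equation}\label{eq:chain}
H(x,a)\frac{G^a(v,\cdot)}{H(v,a)}=G^a(x,\cdot)+\frac{G^x(v,\cdot)}{H(v,x)}.
\end{equation}
The last measure is carried by $(x,\infty)$. So $G^a(v,\cdot)/H(v,a)$ is nondecreasing in $v$, and its restriction to $(a,x]$ is the same for all $v\geq x$. Define
$$W(a,\cdot):=\lim_{v\to\infty}\frac{G^a(v,\cdot)}{H(v,a)}.$$
By Lemma~\ref{lemma:basic} this measure on $(a,\infty)$ is finite on bounded sets. It charges $(b',b]$: from $b$ the process reaches $a$ with positive probability, and by right-continuity it then spends a positive time in $(b',b]$ on the way. Letting $v\to\infty$ in \eqref{eq:chain} gives
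\begin{equation}\label{eq:halfline}
G^a(x,\cdot)=H(x,a)W(a,\cdot)-W(x,\cdot).
\end{equation}

\emph{Step 2: the exit identities.} Let $b>x$ be real. By the strong Markov property at $T_b^+$,
\begin{align*}
G^a(x,\cdot)&=G^{a,b}(x,\cdot)+\PP_x[G^a(X_{T_b^+},\cdot);T_b^+<T_a^-],\\
H(x,a)&=H_b(x,a)+\PP_x[H(X_{T_b^+},a);T_b^+<T_a^-].
\end{align*}
Insert \eqref{eq:halfline}, both at $x$ and at $X_{T_b^+}$, into the first relation, and use the second. On bounded sets this gives
$$G^{a,b}(x,\cdot)=H_b(x,a)W(a,\cdot)-W(x,\cdot)+\PP_x[W(X_{T_b^+},\cdot);T_b^+<T_a^-].$$
The left-hand side is carried by $(a,b)$, and the last term by $(b,\infty)$. This proves \ref{g:green}. It also shows that $W(x,\cdot)-H_b(x,a)W(a,\cdot)$ is nonpositive on $(a,b]$ and nonnegative on $(b,\infty)$. Therefore
\begin{equation}\label{eq:sandwich}
H_{b'}(x,a)\leq \frac{W(x,(b',b])}{W(a,(b',b])}\leq H_b(x,a),\quad x<b'<b,
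\end{equation}
whenever $(b',b]$ meets $E$. Now \ref{g:exit} follows by left-continuity. For \ref{g:overshoot} substitute \ref{g:green} into \eqref{eq:dynkin}, and subtract $f(a)H_b(x,a)$.

\emph{Step 3: the two equations.} Let the test function $f$ vanish on $[v,\infty)$, where $x<v\in E$, and take $b\in E$ with $b>v$. Then $\AA f=0$ on $(v,\infty)$, while $G^{x,b}(v,\cdot)=H_b(v,x)W(x,\cdot)$ on $(x,v]$. So \eqref{eq:dynkin}, for the process issued from $v$, reads
$$f(x)H_b(v,x)=H_b(v,x)\int\AA f(y)W(x,\dd y),$$
which is \eqref{eq:adjoint}.

Under the hypothesis of \ref{g:symbol} apply \eqref{eq:dynkin} to $e_z$, $z\geq z_0$, and let $b\to\infty$. By monotone convergence,
$$e^{-zx}H(v,x)=e^{-zv}+\int \psi(y,z)e^{-zy}G^x(v,\dd y).$$
Taking $z=z_0$ shows that $H(v,x)\geq e^{-z_0(v-x)}$. Hence $e^{-zv}/H(v,x)\to 0$ as $v\to\infty$, for every $z>z_0$. Divide the display by $H(v,x)$ and use monotone convergence again to get \eqref{eq:symbol}.

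\emph{Step 4: uniqueness.} Let $\nu$ be the difference of two solutions of \eqref{eq:adjoint}. In the lattice case take $f=\one_{\{v\}}$. Since $\AA f(v+1)>0$ and $\AA f=0$ above $v+1$, induction on $v\geq x$ gives $\nu=0$.

In the continuous case $\sum_k\kappa_k*(\beta_k\nu)=0$. Fix $b>x$. It is enough to find $\delta\in(0,1)$ such that, for every $s\in[x,b]$, if $\nu$ vanishes on $[x,s]$ then it vanishes on $I:=(s,s+\delta)$. Let $C$ bound all the $\beta_k$ and $|\beta_k'|$ on $[x,b+1]$, and put $\eta(\delta):=C\sum_k\int_0^\delta|g_k|$. Then $\eta(0+)=0$.

Suppose first that some $\sigma_k>0$. Then $\frac12\sum_k\sigma_k^2\beta_k\geq\epsilon$ on $[x,b+1]$ for some $\epsilon>0$, and the equation gives $\epsilon|\nu|(I)\leq\eta(\delta)|\nu|(I)$. Any $\delta$ with $\eta(\delta)<\epsilon$ will do.

Suppose now that all $\sigma_k=0$, so that $g_k(0+)=d_k$. The $g_k$ are nonincreasing, so by \eqref{eq:down} and compactness we can choose $\epsilon$ and $\delta$ with
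\begin{equation}\label{eq:coercive}
\sum_k\beta_k(v)g_k(h)\geq\epsilon>\eta(\delta),\quad v\in[x,b+1],\ h\in(0,\delta].
\end{equation}
Let $u$ be right-continuous, locally of bounded variation, and zero up to $s$. For a.e.\ $y>s$ it is continuous at $y$ and $(|g_k|*|\dd u|)(y)<\infty$. For such $y$, since $g_k'=-j_k$, Fubini's theorem gives
$$(g_k*\dd u)(y)=g_k(y-s)u(y)+\int_0^{y-s}\big(u(y)-u(y-h)\big)j_k(h)\dd h.$$
The same holds for $|u|$. As $j_k\geq 0$, we deduce
\begin{equation}\label{eq:kato}
\sgn(u)\,(g_k*\dd u)\geq g_k*\dd|u|\quad\text{a.e.}
\end{equation}
Put $N(y):=\nu((s,y])$ and $u_k:=\beta_kN$. Then $\dd u_k=\beta_k\nu+\beta_k'N\dd y$, so the equation for $\nu$ becomes
$$\sum_kg_k*\dd u_k=\sum_kg_k*(\beta_k'N)\quad\text{a.e.}$$
All the $u_k$ have the sign of $N$. Multiplying by $\sgn(N)$ and using \eqref{eq:kato}, we get $\sum_kg_k*\dd|u_k|\leq\sum_k|g_k|*|\beta_k'N|$ a.e. Integration over $I$ yields
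$$\int_I\sum_k\beta_k(v)g_k(s+\delta-v)|N(v)|\dd v\leq\eta(\delta)\int_I|N(v)|\dd v.$$
By \eqref{eq:coercive} and right-continuity, $N=0$ on $I$.
\end{proof}

\section{Laplace transforms of the scale functions}\label{sec:laplace}
For a symbol that is polynomial in $y$, \eqref{eq:symbol} is an o.d.e.\ for
$$F(x,z):=\int e^{-zy}W(x,\dd y).$$
We begin with branching and migration. In the lattice case we write $W(x,y):=W(x,\{y\})$.

\begin{theorem}\label{thm:affine}
Let $\psi(y,z)=\Psi_0(z)+y\Psi_1(z)$. Assume $d_1>0$ in the continuous case, and $\lambda p_0>0$ in the lattice case. Let $\rho$ be the largest zero of $\Psi_1$ in $[0,\infty)$. Fix $z_1>\rho$ and put
$$M(z):=\exp\left\{-\int_{z_1}^z\frac{\Psi_0(w)}{\Psi_1(w)}\dd w\right\},\quad z>\rho.$$
Then for all $x\in E$,
\begin{equation}\label{eq:affine}
F(x,z)=\frac{1}{M(z)}\int_z^\infty\frac{M(u)}{\Psi_1(u)}e^{-xu}\dd u<\infty,\quad z>\rho.
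\end{equation}
In the continuous case $W(x,\cdot)$ has a density $W(x,y)$ that is continuous and strictly positive on $(x,\infty)$.
\end{theorem}

Applied to the killed process, Theorems~\ref{thm:general} and~\ref{thm:affine} solve the exit problem.

\begin{corollary}\label{cor:exit}
Let $X$ be a cbm with $d_1>0$, or a chain \ref{a} with $\lambda p_0>0$, and let $q,\qbar\geq 0$. Put $A_t:=qt+\qbar\int_0^tX_s\dd s$, and define $W_{q,\qbar}$ by \eqref{eq:intro-W}. Let $a\leq x<b$; for a cbm assume $a>0$ and $d_0+ad_1>0$. Then, for $z\geq 0$ and Borel $B\subset(a,b)$,
\begin{align*}
\PP_x\left[e^{-A_{T_a^-}};T_a^-<T_b^+\right]&=\frac{W_{q,\qbar}(x,b)}{W_{q,\qbar}(a,b)},\\
\PP_x\left[e^{-A_{T_b^+}-zX_{T_b^+}};T_b^+<T_a^-\right]&=Z_{q,\qbar}(x,b;z)-\frac{W_{q,\qbar}(x,b)}{W_{q,\qbar}(a,b)}Z_{q,\qbar}(a,b;z),\\
\PP_x\left[\int_0^{T_a^-\land T_b^+}e^{-A_t}\one_B(X_t)\dd t\right]&=\int_B\left(\frac{W_{q,\qbar}(x,b)}{W_{q,\qbar}(a,b)}W_{q,\qbar}(a,y)-W_{q,\qbar}(x,y)\right)\dd y.
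\end{align*}
Here $W_{q,\qbar}(x,y):=0$ for $y\leq x$, and
$$Z_{q,\qbar}(x,b;z):=e^{-zx}+\int_{(x,b)}\big(q-\Psi_0(z)+y(\qbar-\Psi_1(z))\big)e^{-zy}W_{q,\qbar}(x,y)\dd y.$$
For a chain, $a,x,b\in\mathbb{N}_0$ and $\dd y$ is counting measure.\qed
\end{corollary}

We make some remarks and give examples before proving the theorem.

\begin{remark}
The harmonic functions of \cite{dfm,vidmar-harmonic,vidmar-cbm} are, up to a constant, the integral in \eqref{eq:affine} taken from $\rho$ instead of from $z$. The lower bound on $q$ in the last two papers serves to make that integral converge at $\rho$. The incomplete integral always converges, which is why no such bound appears here. Letting $b\to\infty$ in Corollary~\ref{cor:exit} expresses $\PP_x[e^{-A_{T_a^-}};T_a^-<\infty]$ as a monotone limit for all $q,\qbar\geq 0$. Theorem~\ref{thm:general}\ref{g:green} then gives the resolvent of the process stopped at $a$.
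\end{remark}

\begin{remark}
Suppose that $X$ is a cbm and $d_0+ad_1>0$ for all $a>0$. Then $W_{q,\qbar}(a,b)$ increases, as $a\downarrow 0$, to a limit $W_{q,\qbar}(0,b)\in(0,\infty]$. By monotone convergence \eqref{eq:intro-W} persists at $x=0$. For $q>0$ the first identity of Corollary~\ref{cor:exit} persists at $a=0$, by quasi-left-continuity. It determines the joint law, on extinction, of the extinction time, the total progeny and the maximum.
\end{remark}

\begin{example}
For the chains \ref{a}, substitute $v=e^{-z}$ and put $\varrho(w):=\lambda(\pp(w)-w)-\qbar w$. For $v>0$ below the smallest positive zero of $\varrho$,
$$\sum_{y>x}W_{q,\qbar}(x,y)v^y=\int_0^v\frac{w^x}{\varrho(w)}\exp\left\{\int_w^v\frac{q+\mu(1-\rr(s))}{\varrho(s)}\dd s\right\}\dd w.$$
\end{example}

\begin{example}
If $\Psi_0=0$, then differentiating \eqref{eq:affine} shows that $yW(x,y)$ is the L\'evy scale function of $\Psi_1$ evaluated at $y-x$. This recovers the classical law of the maximum \cite{bingham}.

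Take instead Feller branching, $\Psi_1(z)=z^2$, with stable migration, $\Psi_0(z)=z^{1+\delta}$, $\delta\in(0,1)$. Substituting $u=zs$ in \eqref{eq:affine}, we can invert the transform:
$$W(x,y)=\int_1^{y/x}\PP\left(S_{(s^\delta-1)/\delta}\leq y-xs\right)\frac{\dd s}{s^2},$$
where $S$ is the subordinator with $\PP[e^{-zS_t}]=e^{-tz^\delta}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Fix $x$, and write $F$ for $F(x,\cdot)$. Let $y_0:=x$ in the continuous case, and $y_0:=x+\frac12$ in the lattice case. Then $W(x,\cdot)$ is carried by $(y_0,\infty)$, and there is $z_0>\rho$ such that
$$\psi(y,z)\geq\Psi_0(z)+y_0\Psi_1(z)>0,\quad y\geq y_0,\ z\geq z_0.$$
By \eqref{eq:symbol}, $F$ is finite on $(z_0,\infty)$ and satisfies there $\Psi_0F-\Psi_1F'=e^{-xz}$, that is,
$$(MF)'(z)=-M(z)e^{-xz}/\Psi_1(z).$$
Now $e^{-y_0z}M(z)$ decreases on $(z_0,\infty)$, because its logarithmic derivative is $-(\Psi_0+y_0\Psi_1)/\Psi_1$. Also $e^{y_0z}F(z)\to0$ as $z\to\infty$, by dominated convergence. Hence $MF$ vanishes at infinity, which gives \eqref{eq:affine} for $z>z_0$.

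The right-hand side of \eqref{eq:affine} is real analytic on $(\rho,\infty)$. The Laplace transform of a nonnegative measure is singular at its abscissa of convergence \cite[Chapter~II, Theorem~5b]{widder}. So that abscissa is at most $\rho$, and \eqref{eq:affine} holds for all $z>\rho$.

It remains to construct the density in the continuous case. By \eqref{eq:chi}, $\chi_1(\rho+\cdot)$ is a Bernstein function. For $z>\rho$ let $u_t(z)$ solve
$$\partial_tu_t=\chi_1(u_t),\qquad u_0=z.$$
This solution exists for all $t\geq 0$ and increases to $\infty$. Substituting $u=u_t(z)$ in \eqref{eq:affine}, we obtain
\begin{equation}\label{eq:ladder}
F(z)=\int_0^\infty\frac{e^{-\Lambda_t(z)}}{u_t(z)}\dd t,\qquad \Lambda_t(z):=xu_t(z)+\int_0^t\chi_0(u_s(z))\dd s.
\end{equation}
We invert the two factors of the integrand separately.

The class of Bernstein functions is closed under sums, compositions and pointwise limits \cite[Chapter~3]{ssv}. Euler's scheme for the o.d.e.\ therefore shows that $u_t(\rho+\cdot)$ is a Bernstein function. Its drift is at least $1$, since
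\begin{equation}\label{eq:uprime}
u_t'(z)=\exp\left\{\int_0^t\chi_1'(u_s(z))\dd s\right\}\geq 1.
\end{equation}
The potential measure of a possibly killed subordinator with drift at least $1$ has a continuous density with values in $(0,1]$ \cite[Chapter~1]{bertoin}. Hence $1/u_t$ is the Laplace transform of a function $k_t$, continuous on $(0,\infty)$, with $0<k_t(h)\leq e^{\rho h}$.

Say that a function on $(\rho,\infty)$ is \emph{of type} $\theta\geq 0$ if it is $\theta$ plus the Laplace transform of a nonnegative function. Sums, products, exponentials and integrals of such functions are again of this form, with the corresponding type. For each $h>0$ the function $e^{-hu_s}$ is the Laplace transform of a measure. The integral of these measures over $h$ has transform $1/u_s$, so it is absolutely continuous. The same is then true of any mixture of them with a density in $h$. By \eqref{eq:chi}, $\chi_i'\circ u_s$ is therefore of type $\sigma_i^2/2$. By \eqref{eq:uprime}, $u_t'$ is of type $e^{\sigma_1^2t/2}$. Finally $\Lambda_t'$ is of type
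$$x_t:=xe^{\sigma_1^2t/2}+\frac{\sigma_0^2}{2}\int_0^te^{\sigma_1^2s/2}\dd s.$$
Thus $e^{-\Lambda_t}$ is the Laplace transform of a measure $\nu_t$ which, after exponential tilting and normalization, is infinitely divisible with drift $x_t$ and an absolutely continuous L\'evy measure. It has no atom other than, possibly, at $x_t$. The map $t\mapsto x_t$ is either strictly increasing or identically $x$. So for each $y>x$ we have $\nu_t(\{y\})=0$ for all but at most one $t$.

Both $k_t$ and $\nu_t$ are measurable in $t$, their transforms being continuous in $t$. By \eqref{eq:ladder}, $W(x,\cdot)$ has the density
$$W(x,y)=\int_0^\infty\dd t\int_{[0,y)}k_t(y-v)\nu_t(\dd v).$$
The inner integral is at most $e^{zy-\Lambda_t(z)}$, for any $z>\rho$. This bound is integrable in $t$, because $\partial_t\Lambda_t(z)=x\chi_1(u_t)+\chi_0(u_t)\to d_0+xd_1>0$. Dominated convergence gives continuity at every $y>x$. Positivity holds since $\nu_t\to\delta_x$ vaguely as $t\downarrow 0$, so that $\nu_t([0,y))>0$ for small $t$.
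\end{proof}

With collisions the o.d.e.\ is of second order, and its solutions may oscillate. The scale measure is nevertheless still picked out by variation of constants from infinity.

\begin{theorem}\label{thm:collisions}
In the continuous case let $\psi$ be given by \eqref{eq:quadratic}, with $d_2>0$ and $d_1+2ld_2>0$. Take $z_0>0$ at which $\Psi_2$, $\Psi_1+2l\Psi_2$ and $\psi(l,\cdot)$ are all positive. For $u>z_0$ let $K(\cdot,u)$ be the solution on $(z_0,\infty)$ of
\begin{equation}\label{eq:ode}
\Psi_2K''-\Psi_1K'+\Psi_0K=0
\end{equation}
that has value $0$ and derivative $-1/\Psi_2(u)$ at $u$. Then
$$F(x,z)=\int_z^\infty K(z,u)e^{-xu}\dd u,\quad x>l,\ z>z_0,$$
and the integral converges absolutely.
\end{theorem}

\begin{remark}
The condition $d_1+2ld_2>0$ is automatic if $d_1$ or $d_2$ is infinite. It follows from \eqref{eq:down} if $d_0\leq 0$, in particular when the migration consists only of immigration and killing. For $\Psi_0=0$,
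$$K(z,u)=\frac{1}{\Psi_2(u)}\int_z^u\exp\left\{-\int_v^u\frac{\Psi_1(w)}{\Psi_2(w)}\dd w\right\}\dd v.$$
For $\Psi_0=-q$, \eqref{eq:ode} is the eigenvalue equation of the dual diffusion of \cite{fv-collisions}. In all cases the exit identities follow from Theorem~\ref{thm:general}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:collisions}]
Put $B:=\Psi_1+2l\Psi_2$ and $C:=\psi(l,\cdot)$. The Laplace exponents $\Psi_2$, $B$, $C$ are positive on $[z_0,\infty)$, and
$$\psi(y,z)=C(z)+(y-l)B(z)+(y-l)^2\Psi_2(z).$$
So \eqref{eq:symbol} applies. It shows that $F=F(x,\cdot)$ is finite on $(z_0,\infty)$ and that $\Psi_2F''-\Psi_1F'+\Psi_0F=e^{-xz}$. For $R>z>z_0$, variation of constants gives
$$F(z)=\int_z^RK(z,u)e^{-xu}\dd u+F_R(z),$$
where $F_R$ solves \eqref{eq:ode} and has the same value and derivative at $R$ as $F$. We need a bound on the solutions of \eqref{eq:ode}.

Multiplication by $e^{lz}$ turns such a solution into a solution $f$ of $\Psi_2f''-Bf'+Cf=0$. Let $\vartheta:=C/\Psi_2$. This is a ratio of the functions $C(z)/z$ and $\Psi_2(z)/z$, both positive, nondecreasing and concave on $[z_0,\infty)$. The logarithmic derivative of each lies in $[0,1/(z-z_0)]$. Hence $|\vartheta'|\leq\vartheta/(z-z_0)$, and in particular $\vartheta(R)=O(R)$ as $R\to\infty$. The energy $\mathcal{E}:=(f')^2+\vartheta f^2$ satisfies
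$$\mathcal{E}'=\frac{2B}{\Psi_2}(f')^2+\vartheta'f^2\geq-\frac{\mathcal{E}}{z-z_0},$$
so $(z-z_0)\mathcal{E}(z)$ is nondecreasing. Consequently there is a constant $c_z$, not depending on $f$ or $R$, such that
\begin{equation}\label{eq:energy}
|f(z)|\leq c_zR\big(|f(R)|+|f'(R)|\big),\quad R\geq z.
\end{equation}
Since $W(x,\cdot)$ is carried by $(x,\infty)$, both $F(R)$ and $F'(R)$ are $O(e^{-xR})$. Thus \eqref{eq:energy} gives $F_R(z)=O(Re^{-(x-l)R})$, which tends to $0$. It also gives $|K(z,u)|\leq c_zue^{lu}/\Psi_2(u)$, and with this the absolute convergence.
\end{proof}

\section{Further consequences}\label{sec:further}
A cbi need not be stopped at zero. Its first passage time upwards, and hence its running maximum, can be described as well.

\begin{corollary}\label{cor:cbi}
Let $X$ be a cbi on $[0,\infty)$, not stopped at $0$, with $d_1>0$. Let $q>0$, $\qbar\geq 0$, and $0<x<b$ with $d_0+xd_1>0$. Let $\rho$ be the largest zero of $\Psi_1-\qbar$, and fix $z_1>\rho$. There is a measure $m$ on $[0,\infty)$ with
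$$\int e^{-zy}m(\dd y)=\exp\left\{-\int_{z_1}^z\frac{q-\Psi_0(w)}{\Psi_1(w)-\qbar}\dd w\right\},\quad z>\rho.$$
Its distribution function has a left derivative $m'(b)\in(0,\infty)$ at $b$, and
$$\PP_x\left[e^{-A_{T_b^+}}\right]=Z_{q,\qbar}(x,b;0)-\frac{W_{q,\qbar}(x,b)}{m'(b)}\int_{[0,b)}(q+\qbar y)m(\dd y).$$
\end{corollary}
\begin{proof}
Pass to the process killed at rate $q+\qbar X$, absorbing $q$ and $\qbar$ into $\Psi_0$ and $\Psi_1$. Let $G(x,\cdot)$ be its potential measure, which has mass at most $1/q$. By \cite{kw},
$$\PP_x[e^{-zX_t}]=\exp\left\{-xv_t+\int_0^t\Psi_0(v_s)\dd s\right\},\qquad \partial_tv_t=-\Psi_1(v_t),\quad v_0=z.$$
For $z>\rho$ we have $v_t\downarrow\rho$ as $t\to\infty$. Integrating over $t$ and substituting $u=v_t$ gives
$$\int e^{-zy}G(x,\dd y)=\frac{1}{M(z)}\int_\rho^z\frac{M(u)}{\Psi_1(u)}e^{-xu}\dd u.$$
Add \eqref{eq:affine} to this. We find that $\Phi(x):=\int_\rho^\infty M(u)e^{-xu}\dd u/\Psi_1(u)$ is finite, that $1/M$ is the Laplace transform of a measure $m$, and that
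$$G(x,\cdot)=\Phi(x)m-W(x,\cdot).$$
The same holds for all starting points above $x$.

We now repeat Step~2 of the proof of Theorem~\ref{thm:general}. Put $\phi_b:=\Phi(x)-\PP_x[\Phi(X_{T_b^+})]$. The occupation measure up to $T_b^+$ is
$$\phi_bm-W(x,\cdot)+\PP_x[W(X_{T_b^+},\cdot)].$$
As before, $\phi_{b'}m\leq W(x,\cdot)\leq\phi_bm$ on $(b',b]$, for $x<b'<b$. Moreover $\phi_b\geq\Phi(x)-\Phi(b)>0$, and $\phi_{b'}\to\phi_b$ as $b'\uparrow b$ by the quasi-left-continuity of $X$. Since $W(x,\cdot)$ has a continuous positive density, $m'(b)$ exists and equals $W(x,b)/\phi_b$.

On $[0,b)$ the occupation measure is thus $W(x,b)m/m'(b)-W(x,\cdot)$. Its integral against $q+\qbar y$ is the probability of being killed before the passage, which is $1-\PP_x[e^{-A_{T_b^+}}]$ in terms of the original process.
\end{proof}

Next we show how asymptotics can be read off from \eqref{eq:affine}. The monotonicity contained in \eqref{eq:sandwich} serves as the Tauberian condition.

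\begin{corollary}\label{cor:max}
Let $X$ and $a<x$ be as in Corollary~\ref{cor:exit}. Suppose that $\Psi_1$ is positive on $(0,\infty)$ and regularly varying at $0$ with index $\alpha\in(1,2]$. Suppose also that $-z\Psi_0(z)/\Psi_1(z)\to\theta\in(0,\alpha-1)$ as $z\downarrow0$. Then, as $b\to\infty$,
$$\PP_x(T_b^+<T_a^-)\sim\frac{(\alpha-1-\theta)\Gamma(\alpha-1)}{\Gamma(\theta)}\,\frac{b\,\Psi_1(1/b)}{M(1/b)}\int_0^\infty\frac{M(u)}{\Psi_1(u)}\left(e^{-au}-e^{-xu}\right)\dd u.$$
In particular this tail is regularly varying with index $\theta+1-\alpha$.
\end{corollary}
For critical branching of finite variance, $\alpha=2$, and $\theta$ is twice the mean migration rate divided by the variance rate.
\begin{proof}
Here $\rho=0$, and $M$ is regularly varying at $0$ with index $\theta$. The integral $J$ in the statement is finite, because $\theta+1-\alpha>-1$. By \eqref{eq:affine}, with Karamata's theorem for the first relation, as $z\downarrow0$,
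$$F(a,z)\sim\frac{z}{(\alpha-1-\theta)\Psi_1(z)},\qquad F(a,z)-F(x,z)\sim\frac{J}{M(z)}.$$
Let $U$ and $V$ be the distribution functions of $W(a,\cdot)$ and of $W(a,\cdot)-W(x,\cdot)$. The latter measure is nonnegative by \eqref{eq:halfline}. Karamata's Tauberian theorem \cite[Theorem~1.7.1]{bgt} gives
$$U(b)\sim\frac{1}{\Gamma(\alpha)(\alpha-1-\theta)\,b\,\Psi_1(1/b)},\qquad V(b)\sim\frac{J}{\Gamma(1+\theta)M(1/b)}.$$
These functions are regularly varying with the positive indices $\alpha-1$ and $\theta$. By \eqref{eq:sandwich}, for $s>1$ and large $b$,
$$1-H_{sb}(x,a)\leq\frac{V(sb)-V(b)}{U(sb)-U(b)}\leq1-H_b(x,a).$$
Letting $b\to\infty$ and then $s\downarrow1$, we get $1-H_b(x,a)\sim\theta V(b)/((\alpha-1)U(b))$, which is the claim.
\end{proof}

Finally, recall that two generators are in Laplace duality when their symbols are transposes of one another \cite{fv-duality}. This relation is inherited by the scale measures.

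\begin{corollary}\label{cor:duality}
Let $X$ and $\hat X$ be two processes of the continuous case, on $[l,\infty)$ and $[\hat l,\infty)$, with scale measures $W$ and $\hat W$. Suppose that their symbols satisfy $\psi(y,u)=\hat\psi(u,y)\geq0$ for all $y\geq l$ and $u\geq\hat l$. Then
$$\int W(x,\dd y)e^{-zy}=\int\hat W(z,\dd u)e^{-xu},\quad x\geq l,\ z\geq\hat l.$$
\end{corollary}
\begin{proof}
By Tonelli's theorem and \eqref{eq:symbol}, applied once to each process, both sides are equal to
$$\iint W(x,\dd y)\hat W(z,\dd u)\psi(y,u)e^{-yu}.\qedhere$$
\end{proof}
An instance is $\psi(y,u)=y\Psi(u)+u\hat\Psi(y)-q$, where the Laplace exponents $\Psi$ and $\hat\Psi$ tend to infinity and $l,\hat l$ are large enough. This is the symbol of the killed branching process with drift interaction of \cite{rebotier}, for which neither scale measure is explicit. Theorems~\ref{thm:affine} and~\ref{thm:collisions} are identities of the same form. In them the dual motion is a deterministic flow or a diffusion, weighted by $\Psi_0$, and this is what makes the right-hand side computable.

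\begin{thebibliography}{99}

\bibitem{kit}
F.~Avram, D.~Grahovac, and C.~Vardar-Acar.
\newblock The $W,Z$ scale functions kit for first passage problems of spectrally negative L\'evy processes, and applications to the optimization of dividends.
\newblock arXiv:1706.06841.

\bibitem{bertoin}
J.~Bertoin.
\newblock Subordinators: examples and applications.
\newblock In {\em Lectures on Probability Theory and Statistics (Saint-Flour 1997)}, Lecture Notes in Mathematics 1717. Springer, 1999.

\bibitem{bingham}
N.~H. Bingham.
\newblock Continuous branching processes and spectral positivity.
\newblock {\em Stochastic Processes and their Applications}, 4:217--242, 1976.

\bibitem{bgt}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular Variation}.
\newblock Cambridge University Press, 1987.

\bibitem{choi}
M.~C.~H. Choi and P.~Patie.
\newblock Skip-free Markov chains.
\newblock {\em Transactions of the American Mathematical Society}, 371:7301--7342, 2019.

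\bibitem{cpry}
I.~Czarna, J.-L. P\'erez, T.~Rolski, and K.~Yamazaki.
\newblock Fluctuation theory for level-dependent L\'evy risk processes.
\newblock {\em Stochastic Processes and their Applications}, 129:5406--5449, 2019.

\bibitem{dfm}
X.~Duhalde, C.~Foucart, and C.~Ma.
\newblock On the hitting times of continuous-state branching processes with immigration.
\newblock {\em Stochastic Processes and their Applications}, 124:4182--4201, 2014.

\bibitem{rebotier}
C.~Foucart and F.~Rebotier.
\newblock Continuous-state branching processes with L\'evy-Khintchine drift-interaction: Laplace duality and Fellerian extensions.
\newblock arXiv:2605.06488.

\bibitem{fv-collisions}
C.~Foucart and M.~Vidmar.
\newblock Continuous-state branching processes with collisions: first passage times and duality.
\newblock {\em Stochastic Processes and their Applications}, 167, 2024.

\bibitem{fv-duality}
C.~Foucart and M.~Vidmar.
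\newblock Positive Markov processes in Laplace duality.
\newblock arXiv:2507.09641.

\bibitem{kato}
T.~Kato.
\newblock Schr\"odinger operators with singular potentials.
\newblock {\em Israel Journal of Mathematics}, 13:135--148, 1972.

\bibitem{kw}
K.~Kawazu and S.~Watanabe.
\newblock Branching processes with immigration and related limit theorems.
\newblock {\em Theory of Probability and its Applications}, 16:36--54, 1971.

\bibitem{kkr}
A.~Kuznetsov, A.~E. Kyprianou, and V.~Rivero.
\newblock The theory of scale functions for spectrally negative L\'evy processes.
\newblock In {\em L\'evy Matters II}, pages 97--186. Springer, 2013.

\bibitem{lambert}
A.~Lambert.
\newblock The branching process with logistic growth.
\newblock {\em The Annals of Applied Probability}, 15:1506--1535, 2005.

\bibitem{omega}
B.~Li and Z.~Palmowski.
\newblock Fluctuations of Omega-killed spectrally negative L\'evy processes.
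\newblock {\em Stochastic Processes and their Applications}, 128:3273--3299, 2018.

\bibitem{lyz}
P.-S. Li, X.~Yang, and X.~Zhou.
\newblock A general continuous-state nonlinear branching process.
\newblock {\em The Annals of Applied Probability}, 29:2523--2555, 2019.

\bibitem{lpw}
R.~Loeffen, P.~Patie, and J.~Wang.
\newblock Fluctuation theory of continuous-time skip-free downward Markov chains with applications to branching processes with immigration.
\newblock arXiv:2208.14425.

\bibitem{noba}
K.~Noba.
\newblock Generalized scale functions of standard processes with no positive jumps.
\newblock {\em Electronic Communications in Probability}, 25, 2020.

\bibitem{noba-yamato}
K.~Noba and K.~Yamato.
\newblock Analytic property of generalized scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions.
\newblock arXiv:2308.09935.

\bibitem{patie}
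P.~Patie.
\newblock Two-sided exit problem for a spectrally negative $\alpha$-stable Ornstein-Uhlenbeck process and the Wright's generalized hypergeometric functions.
\newblock {\em Electronic Communications in Probability}, 12:146--160, 2007.

\bibitem{ssv}
R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek.
\newblock {\em Bernstein Functions: Theory and Applications}.
\newblock De Gruyter, second edition, 2012.

\bibitem{vidmar-pssmp}
M.~Vidmar.
\newblock Exit problems for positive self-similar Markov processes with one-sided jumps.
\newblock arXiv:1807.00486.

\bibitem{vidmar-harmonic}
M.~Vidmar.
\newblock Some harmonic functions for killed Markov branching processes with immigration and culling.
\newblock arXiv:1908.04714.

\bibitem{vidmar-cbm}
M.~Vidmar.
\newblock Continuous-state branching processes with spectrally positive migration.
\newblock arXiv:2107.05102.

\bibitem{widder}
D.~V. Widder.
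\newblock {\em The Laplace Transform}.
\newblock Princeton University Press, 1941.

\end{thebibliography}
\end{document}
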